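\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\newcommand{\po}{{\mathsf{p}_1}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\tD}{{\tilde D}}

\begin{document}
\title{Painlev\'e IV from one orthogonal polynomial with a discontinuous weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Pruessner showed that, for the Hermite weight with a jump, the
diagonal recurrence coefficient solves a Painlev\'e IV in the position of the
jump. They obtained it by elimination from two difference equations and two
Toda equations. We give a proof that needs none of these and involves a single
polynomial. Its orthogonality conditions are differentiated twice in a frame
moving with the jump, and the resulting linear equation is evaluated at the
jump. The difference equations, the Toda equations and the boundary conditions
then follow in a few lines each.
\end{abstract}

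\section{Introduction}
Some notation is needed first. For a positive weight $w$ on the real line with
finite moments, write $\av{F}:=\int_{-\infty}^{\infty}F(x)w(x)\,dx$. The monic
orthogonal polynomial $P_n(x)=x^n+\po(n)x^{n-1}+\dots$ and the number
$h_n=\av{P_n^2}>0$ are determined by
\begin{equation}\label{eq:orth}
\av{x^kP_n}=h_n\delta_{k,n}\ ,\qquad 0\le k\le n\ .
\end{equation}
The coefficients in the recurrence relation
\begin{equation}\label{eq:rec}
xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}
\end{equation}
are $\alpha_n=\av{xP_n^2}/h_n$ and $\beta_n=h_n/h_{n-1}$, with
$\beta_0:=0$ and $P_{-1}:=0$.

Our weight is the Hermite weight with a jump at a real point $t$,
\begin{equation}\label{eq:weight}
w(x)=e^{-x^2}\left(1-\frac{\beta}{2}+\beta\,\theta(x-t)\right),
\qquad 0<|\beta|<2\ ,
\end{equation}
where $\theta$ is the Heaviside function. A prime will always mean $d/dt$.
The main result of Chen and Pruessner \cite{CP}, who write $\tilde x$ for $t$,
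is that for every $n\ge0$
\begin{equation}\label{eq:PIV}
\alpha_n''=\frac{(\alpha_n')^2}{2\alpha_n}+6\alpha_n^3-8t\alpha_n^2
           +2(t^2-2n-1)\alpha_n\ ,
\qquad \lim_{t\to\pm\infty}\alpha_n=0\ .
\end{equation}
Thus $2\alpha_n(-t)$ solves the canonical Painlev\'e IV with parameters $2n+1$
and $0$. At a zero of $\alpha_n$ the quotient is understood by continuity.
Together with \eref{eq:PIV} they found that $r_n:=2\beta_n-n$ and $\alpha_n$
obey the difference equations
\begin{equation}\label{eq:diff}
r_{n+1}+r_n=2\alpha_n(t-\alpha_n)\ ,\qquad
r_n^2=2(n+r_n)\alpha_n\alpha_{n-1}
\end{equation}
and the Toda equations
\begin{equation}\label{eq:toda}
\alpha_n'=r_n-r_{n+1}\ ,\qquad
r_n'=2(n+r_n)(\alpha_{n-1}-\alpha_n)\ ,
\end{equation}
where $n\ge0$ in the first member of each pair and $n\ge1$ in the second.

Painlev\'e IV has been reached for this weight and its close relatives through
Fredholm determinants \cite{TW}, $\tau$-functions \cite{FW}, ladder operators
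\cite{MC} and Riemann--Hilbert problems \cite{WX}. The most elementary proof
known to us is the original one. It establishes all four equations
\eref{eq:diff} and \eref{eq:toda}, using $P_{n-1}$, $P_n$ and $P_{n+1}$, and
then eliminates $r_{n+1}$, $\alpha_{n-1}$ and $r_n$. In \cite{MC} the same
elimination is organised through two coupled Riccati equations.

The proof in sections \ref{sec:jump} and \ref{sec:PIV} keeps $n$ fixed. It uses
only \eref{eq:orth} and the formula $\alpha_n=\av{xP_n^2}/h_n$. Neighbouring
polynomials do not occur, and there is no nonlinear system to reduce.
Section \ref{sec:lattice} recovers \eref{eq:diff} and \eref{eq:toda}, and
section \ref{sec:asymp} the boundary conditions. The general ladder relations
announced in \cite{CP} and proved in \cite{BC}, and the numerically guided
large $n$ expansions of \cite{CP}, are separate matters which are neither used
nor treated here.

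\section{Hermite weight with a moving jump}\label{sec:jump}
The moments of \eref{eq:weight} are smooth in $t$ and its Hankel determinants
are positive. By Cramer's rule, $h_n$ and the coefficients of $P_n=P_n(x,t)$
are smooth too. For any polynomial $F(x,t)$ in $x$ with smooth coefficients put
\[
\dot F:=\partial_xF+\partial_tF\ ,\qquad\textrm{so that}\qquad
\frac{d}{dt}F(t,t)=\dot F(t,t)\ .
\]
We need two rules,
\begin{eqnarray}
2\av{xF}&=&\av{\partial_xF}+\beta e^{-t^2}F(t,t)\ ,\label{eq:parts}\\
\av{F}'&=&\av{\dot F-2xF}\ .\label{eq:move}
\end{eqnarray}
The first is integration by parts on the two sides of the jump. For the second,
substitute $x=s+t$, which fixes the jump at $s=0$, and differentiate
$F(s+t,t)e^{-(s+t)^2}$ under the integral sign. The Gaussian decay justifies
both operations.

Fix $n\ge0$, drop it from $P_n$, $h_n$ and $\alpha_n$, and let $y(t):=P(t,t)$.
Since $P$ is monic, $\partial_xP$, $\dot P$ and $\ddot P$ have degree less than
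$n$ and are therefore orthogonal to $P$. With $F=P^2$ the two rules become
\begin{equation}\label{eq:ah}
\alpha=\frac{\beta e^{-t^2}y^2}{2h}\ ,\qquad h'=-2\alpha h\ ,
\end{equation}
two formulas which also appear in \cite{CP}.

\section{Derivatives along the jump and Painlev\'e IV}\label{sec:PIV}
Let $0\le k<n$. Differentiating $\av{x^kP}=0$ by \eref{eq:move} gives
\begin{equation}\label{eq:once}
\av{x^k\dot P}=2\av{x^{k+1}P}=2h\,\delta_{k,n-1}\ .
\end{equation}
Differentiate once more. The term $k\av{x^{k-1}\dot P}$ vanishes by
\eref{eq:once}, and $h'=-2\alpha h$, so
\[
\av{x^k(\ddot P-2x\dot P)}=-2\alpha\av{x^k\dot P}\ .
\]
Hence $\ddot P+2(\alpha-x)\dot P$, which has degree at most $n$, is orthogonal
to every polynomial of degree less than $n$. It must be a multiple of $P$:
\begin{equation}\label{eq:linear}
\ddot P+2(\alpha-x)\dot P=-\lambda(t)P\ .
\end{equation}
To find $\lambda$, integrate \eref{eq:linear} against $Pw$ and use
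\eref{eq:parts} with $F=P\dot P$. As $\av{P\,\partial_x\dot P}=0$, while
$\av{\dot P\,\partial_xP}=2nh$ by \eref{eq:once}, we obtain
\begin{equation}\label{eq:lambda}
\lambda=\frac{2\av{xP\dot P}}{h}=2n+\frac{\beta e^{-t^2}yy'}{h}\ .
\end{equation}
(For $n=0$ these two equations hold with $\dot P=0$ and $\lambda=0$.) The last
term is also what appears when $\alpha$ in \eref{eq:ah} is differentiated, so
\begin{equation}\label{eq:dalpha}
\alpha'=2\alpha(\alpha-t)+\lambda-2n\ .
\end{equation}

Now put $x=t$ in \eref{eq:linear}, which gives
$y''+2(\alpha-t)y'=-\lambda y$. The factor $e^{-t^2/2}h^{-1/2}$ has logarithmic
derivative $\alpha-t$, so it removes the first-order term:
$\Psi:=e^{-t^2/2}h^{-1/2}y$ satisfies
$\Psi''=[(\alpha-t)^2+\alpha'-1-\lambda]\Psi$. By \eref{eq:dalpha}, $\lambda$
cancels and leaves
\begin{equation}\label{eq:osc}
\Psi''=\big[(t-\alpha)(t-3\alpha)-2n-1\big]\Psi\ ,\qquad
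\alpha=\frac{\beta}{2}\Psi^2\ .
\end{equation}
Consequently
\[
\alpha''=\beta(\Psi')^2+\beta\Psi\Psi''
        =\beta(\Psi')^2+2\alpha\big[3\alpha^2-4t\alpha+t^2-2n-1\big]\ .
\]
Since $(\alpha')^2=2\alpha\beta(\Psi')^2$, this is the Painlev\'e equation in
\eref{eq:PIV}, with the quotient represented by the smooth function
$\beta(\Psi')^2$.

Several ingredients of this argument are known. \Eref{eq:once} is the standard
lemma for the Toda deformation of orthogonal polynomials
\cite[section 2.1]{VA}, written in a moving frame. The dot corresponds to the
translation operator of Adler, Shiota and van Moerbeke \cite{ASvM}.
\Eref{eq:linear} is a scalar form of the linear problem of the Toda--AKNS
system, whose relation to the endpoint equations of \cite{TW} is explained by
Rumanov \cite{Ru}. Up to scaling, \eref{eq:osc} is the form of Painlev\'e IV
studied by Bassom \etal \cite{BCHM}, and $\Psi$ is used in \cite{CP} to express
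the free energy. What we have not found in earlier work is the shortcut of
taking \eref{eq:linear} and \eref{eq:lambda} straight from the orthogonality of
one polynomial and evaluating at the jump.

\section{Difference equations, Toda equations and the Hankel determinant}
\label{sec:lattice}
Restore the index $n$. The polynomials $\dot P_n$ and $2\beta_nP_{n-1}$ both
have degree less than $n$ and both satisfy \eref{eq:once}, so they are equal.
In particular $y_n'=2\beta_ny_{n-1}$, and the coefficient of $x^n$ in
\eref{eq:linear} gives $\lambda_n=4\beta_n=2n+2r_n$. Equations
\eref{eq:lambda} and \eref{eq:dalpha} now read
\begin{equation}\label{eq:r}
r_n=\frac{\beta e^{-t^2}y_ny_{n-1}}{h_{n-1}}\quad(n\ge1)\ ,\qquad
\alpha_n'=2\alpha_n(\alpha_n-t)+2r_n\ .
\end{equation}

The difference equations follow as in \cite{CP}. Take \eref{eq:rec} at $x=t$
and multiply by $\beta e^{-t^2}y_n/h_n$. By \eref{eq:ah} and \eref{eq:r} the
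result is $2t\alpha_n=r_{n+1}+2\alpha_n^2+r_n$. Squaring the formula for $r_n$
gives $r_n^2=4\beta_n\alpha_n\alpha_{n-1}$. These are the two equations
\eref{eq:diff}. Their initial values are $r_0=0$ and, from \eref{eq:ah},
\[
\alpha_0=\frac{\beta e^{-t^2}}{2h_0}\ ,\qquad
h_0=\left(1-\frac{\beta}{2}\right)\sqrt{\pi}+\beta\int_t^\infty e^{-x^2}dx\ .
\]
Inserting the first difference equation in the formula for $\alpha_n'$ gives
$\alpha_n'=r_n-r_{n+1}$. From $h_n'=-2\alpha_nh_n$ we have
$\beta_n'=2\beta_n(\alpha_{n-1}-\alpha_n)$. These are the two equations
\eref{eq:toda}.

The formulas of \cite{CP} for the derivatives of the Hankel determinant
$D_n=h_0\cdots h_{n-1}$, $n\ge1$, are equally quick. By \eref{eq:ah} and
\eref{eq:rec}, $(\ln D_n)'=-2\sum_{j<n}\alpha_j=2\po(n)$. Apply
\eref{eq:parts} to $F=xP_nP_{n-1}$. Here
$\av{xF}=h_n(\alpha_n+\alpha_{n-1})$ by \eref{eq:rec}, and
\[
\av{\partial_xF}=\av{(x\,\partial_xP_n-nP_n)P_{n-1}}=-\po(n)h_{n-1}\ ,
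\]
while the jump contributes $tr_nh_{n-1}$. Therefore
\begin{equation}
(\ln D_n)'=2tr_n-2(n+r_n)(\alpha_n+\alpha_{n-1})\ ,
\end{equation}
with no appeal to ladder operators or to the Christoffel--Darboux formula.
Summing $\alpha_j'=r_j-r_{j+1}$ over $j<n$ gives $(\ln D_n)''=2r_n$. For
$\tD_n:=e^{nt^2}D_n$, with $D_0:=1$, this is the Toda molecule equation
$(\ln\tD_n)''=4\beta_n=4\tD_{n+1}\tD_{n-1}/\tD_n^2$.

\section{Asymptotics in the position of the jump}\label{sec:asymp}
As $t\to\pm\infty$, dominated convergence shows that each moment of $w$ tends
to the corresponding moment of $(1\mp\beta/2)e^{-x^2}$. The limiting Hankel
determinants are positive. Hence the coefficients of $P_n$ tend to those of the
monic Hermite polynomial, and $h_n\to(1\mp\beta/2)\sqrt{\pi}\,n!/2^n$. It
follows that $y_n\sim t^n$, and \eref{eq:ah} yields
\begin{equation}\label{eq:tail}
\alpha_n(t)\sim\frac{\beta}{2\mp\beta}\,\frac{2^n}{\sqrt{\pi}\,n!}\,
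t^{2n}e^{-t^2}\ ,\qquad t\to\pm\infty\ ,
\end{equation}
which contains the boundary conditions in \eref{eq:PIV}.

By \eref{eq:tail}, $\Psi$ is not identically zero. It solves \eref{eq:osc},
which may be read as a linear equation with a smooth coefficient, so its zeros
are simple. The zeros of $\alpha_n$ are therefore isolated, and
$\beta(\Psi')^2$ is indeed the continuous extension of
$(\alpha_n')^2/(2\alpha_n)$. This completes the proof of
\eref{eq:PIV}--\eref{eq:toda} for all real $t$.

Sections \ref{sec:jump}--\ref{sec:lattice} apply unchanged to the half-line
weights $\beta=\pm2$. In those two cases \eref{eq:tail} holds at the end where
the limiting weight is non-zero.

\end{document}
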